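\documentclass[oneside,11pt]{amsart}

\usepackage[a4paper,width=170mm,top=27mm,bottom=27mm]{geometry}
\usepackage{amsmath,amssymb}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\pt}{\partial}

\numberwithin{equation}{section}

\begin{document}

\title[A short proof of unconditional uniqueness]
{A short proof of unconditional uniqueness for the cubic nonlinear
Schr\"odinger equation in $\dot H^{\frac12}(\R^3)$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Luo and Zheng recently showed that the cubic nonlinear Schr\"odinger equation
(NLS) on $\R^3$ has at most one solution in $C_t\dot H^{1/2}_x$ with given
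data. Their proof passes through the critical local theory, the
Foschi--Vilela estimates, the fractional Leibniz rule and a bound for a double
Duhamel integral. We give a short proof that needs none of these. We truncate
the nonlinear part of a single solution at a multiple of a function built from
its Littlewood--Paley pieces, and show that the multiple can be halved
indefinitely while the excess stays bounded in $L^8_tL^4_x$. Every solution
therefore lies in $L^8_tL^4_x$ locally in time, and uniqueness in that space
is immediate.
\end{abstract}

\maketitle

\section{Introduction}
This paper concerns distributional solutions of the cubic nonlinear
Schr\"odinger equation (NLS)
\begin{equation}\label{nls}
(i\pt_t+\Delta)u=\mu|u|^2u,\qquad \mu=\pm1,
\end{equation}
in three space dimensions. The scaling-critical Sobolev space is
$\dot H^{1/2}(\R^3)$, and local well-posedness there is due to Cazenave and
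Weissler \cite{CW90}. Their contraction argument gives uniqueness among
solutions with a finite auxiliary space-time norm. But
$\dot H^{1/2}\hookrightarrow L^3$, so the equation makes sense for every
$u\in C_t\dot H^{1/2}_x$. Uniqueness in this larger class is called
\textit{unconditional}. It guarantees that all constructions which produce a
continuous $\dot H^{1/2}$-valued solution produce the same one.

The question goes back to Kato \cite{Kato95}, who estimated the difference of
two solutions in a Strichartz norm that Sobolev embedding shows to be finite.
Furioli and Terraneo \cite{FT03} reached lower regularity by measuring the
difference in Besov spaces of negative order; for \eqref{nls} their results
cover $\dot H^s$ with $1/2<s<1$. The range of powers and regularities was
enlarged by Rogers \cite{Rogers07} and by Han and Fang \cite{HF13}. For the
periodic problem, see for instance \cite{HS19,CH19}. None of these works
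reaches \eqref{nls} at $s=1/2$, where the nonlinearity is only known to lie
in $L^\infty_tL^1_x$.

This endpoint was settled by Luo and Zheng \cite{LZ1}. They observed that the
Duhamel operator maps $L^\infty_tL^1_x$ to
$L^\infty_t\dot B^{-1}_{\infty,\infty}$, and that the refined Sobolev
inequality of G\'erard, Meyer and Oru \cite{GMO96},
\begin{equation}\label{gmo}
\|f\|_{L^3}^3\lesssim\|f\|_{\dot H^{1/2}}^2\|f\|_{\dot B^{-1}_{\infty,\infty}},
\end{equation}
leads back to $L^1$. When a solution is compared with the one from
\cite{CW90}, these two facts control the term that is cubic in the difference.
Most of the work in \cite{LZ1} goes into the mixed terms. They require a
second Duhamel iteration, a kernel formula for a potential placed between two
propagators, the inhomogeneous estimates of Foschi \cite{Foschi05} and Vilela
\cite{Vilela07}, and the fractional Leibniz rule.

In a later paper \cite{LZ2}, the same authors treated $\T^3$ by a different
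method. They first show that each solution lies in $L^2_tL^6_x$, using a
decomposition in modulation, the endpoint Strichartz estimate and a
negative-order product rule in Lorentz spaces. They then identify the solution
with the limit of truncated flows.

Our purpose is to give an elementary proof of the Euclidean theorem.

\begin{theorem}[Luo--Zheng \cite{LZ1}]\label{thm:main}
Let $u,v\in C(J;\dot H^{1/2}(\R^3))$ solve \eqref{nls} in the sense of
distributions on an interval $J\subset\R$. If $u$ and $v$ agree at one time
$t_0\in J$, then they agree on all of $J$.
\end{theorem}

The idea is as follows. Uniqueness in $L^8_tL^4_x$ takes one line, so we only
have to show that a given solution $u$ belongs to this space. Write $u=z+w$,
where $z$ is the free evolution of $u(0)$, and put
\[
Qw=\Big(\sum_{N}N|P_Nw|^2\Big)^{1/3},\qquad
\Phi(\lambda)=\big\|(|w|-\lambda\,Qw)_+\big\|_{L^8_tL^4_x}.
\]
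Since $w(0)=0$, the function $Qw$ is small in $L^\infty_tL^3_x$ on a short
time interval. We split the nonlinearity pointwise into a part bounded by a
multiple of $(\lambda Qw)^3$, which we place in $L^\infty_tL^1_x$, and a
remainder, which we place in $L^{8/3}_tL^{4/3}_x$. A pointwise form of
\eqref{gmo} then gives
\[
\Phi(\lambda)=0\quad\text{for large }\lambda,\qquad
\Phi(\lambda/2)\lesssim\big(\Phi(\lambda)+\|z\|_{L^8_tL^4_x}\big)^3.
\]
As $z$ is also small, $\Phi$ stays bounded when $\lambda\to0$, which means
that $w\in L^8_tL^4_x$. At this stage we seek only a bound, and not an
estimate that is linear in a difference of solutions. The crude inequality
$(a+b)^3\lesssim a^3+b^3$ is therefore enough, and no mixed terms arise. The
nonlinearity is never differentiated.

Several ingredients are borrowed. The estimate \eqref{eq:low} below, and the
idea of pairing it with a refined Sobolev inequality, are from \cite{LZ1}; we
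include its short proof. The plan of proving space-time integrability first,
by an iteration controlled in a strong and a weak norm at once, appears in
\cite{LZ2}. The proof of Lemma~\ref{lem:pointwise} is Hedberg's argument
\cite{Hedberg72}, a known route to \eqref{gmo}; see \cite{GMO96,CL13}. The
estimate \eqref{eq:hls} and its use for NLS go back to Cazenave and Weissler
\cite{CW92} and Kato \cite{Kato94}, and iterating over truncations is in the
spirit of De Giorgi \cite{DG57}. What we add is the truncation at the variable
height $\lambda Qw$ and the resulting recursion for $\Phi$.

\subsubsection*{Outline of the paper}
Section~\ref{sec:prelim} contains the pointwise inequality and three linear
estimates. The truncation argument occupies Section~\ref{sec:apriori}, and
Theorem~\ref{thm:main} is deduced in Section~\ref{sec:proof}.

\subsection{Notation}
We write $A\lesssim B$ if $A\le CB$ with an absolute constant $C$; in
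particular, $C$ never depends on the time interval. We set $a_+=\max\{a,0\}$
and regard $\dot H^{1/2}(\R^3)$ as a subspace of $L^3(\R^3)$. The letters
$N,K$ range over $2^{\Z}$. Fix a radial $\varphi\in C_c^\infty(\R^3)$ equal to
$1$ near the origin. Then $P_{\le N}$ is the Fourier multiplier with symbol
$\varphi(\xi/N)$, and $P_N=P_{\le N}-P_{\le N/2}$. For a function of $x$ we put
\[
Qf=\Big(\sum_NN|P_Nf|^2\Big)^{1/3},\qquad Mf=\sup_N|P_{\le N}f|.
\]
On functions of $(t,x)$ these operators act at each fixed time. Finally,
\[
S(t)=e^{it\Delta},\qquad DF(t)=\int_0^tS(t-s)F(s)\,ds.
\]
Our forcing terms are integrable in time with values in $L^1+L^{4/3}$. This
space embeds in $H^{-2}(\R^3)$, and the integral is taken in $H^{-2}$.

\section{Pointwise and dispersive estimates}\label{sec:prelim}

\subsubsection*{A pointwise Sobolev inequality}
We have
\begin{equation}\label{eq:QM}
\|Qf\|_{L^3}^3=\sum_NN\|P_Nf\|_{L^2}^2\lesssim\|f\|_{\dot H^{1/2}}^2,
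\qquad
\|Mf\|_{L^4}\lesssim\|f\|_{L^4}.
\end{equation}
The first bound is Plancherel's theorem. The second holds because $Mf$ is
dominated by the Hardy--Littlewood maximal function of $f$; see
\cite[Chapters~I and~III]{Stein70}.

\begin{lemma}\label{lem:pointwise}
Let $f\in\dot H^{1/2}(\R^3)$ and $\beta\ge0$. Suppose that $f=f_1+f_2$, where
$f_2\in L^4$ and $\|P_{\le N}f_1\|_{L^\infty}\le\beta N$ for all $N$. Then
\[
|f|\le3\beta^{1/3}Qf+Mf_2\qquad\text{almost everywhere.}
\]
\end{lemma}

\begin{proof}
For each $N$ we have $f=P_{\le N}f_1+P_{\le N}f_2+\sum_{K>N}P_Kf$, where the
series converges in $\dot H^{1/2}$ and hence in $L^3$. By Cauchy--Schwarz,
\[
\sum_{K>N}|P_Kf|\le\Big(\sum_{K>N}K^{-1}\Big)^{1/2}(Qf)^{3/2}
=N^{-1/2}(Qf)^{3/2}.
\]
So for almost every $x$ we have $Qf(x)<\infty$ and, for all $N$ at once,
\[
|f(x)|\le\beta N+N^{-1/2}Qf(x)^{3/2}+Mf_2(x).
\]
Choose $N$ with $\beta^{-2/3}Qf(x)\le N<2\beta^{-2/3}Qf(x)$. If $\beta=0$ or
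$Qf(x)=0$, let $N\to\infty$ or $N\to0$ instead.
\end{proof}

\subsubsection*{Linear estimates}
We use two textbook facts about the free flow, the dispersive estimate and a
non-endpoint Strichartz estimate \cite[Chapter~2]{Cazenave03}:
\begin{equation}\label{eq:disp}
\|S(t)f\|_{L^{p'}}\lesssim|t|^{-3(\frac1p-\frac12)}\|f\|_{L^p}
\quad(1\le p\le2),\qquad
\|S(t)f\|_{L^8_tL^{12/5}_x(\R)}\lesssim\|f\|_{L^2}.
\end{equation}

\begin{lemma}\label{lem:linear}
On any time interval $[0,T]$, and for every $N$,
\begin{align}
\|S(t)f\|_{L^8_tL^4_x}&\lesssim\|f\|_{\dot H^{1/2}},\label{eq:free}\\
\|DF\|_{L^8_tL^4_x}&\lesssim\|F\|_{L^{8/3}_tL^{4/3}_x},\label{eq:hls}\\
\sup_{0\le t\le T}\|P_{\le N}DF(t)\|_{L^\infty_x}
&\lesssim N\|F\|_{L^\infty_tL^1_x}.\label{eq:low}
\end{align}
\end{lemma}

\begin{proof}
The bound \eqref{eq:free} follows from \eqref{eq:disp} and the Sobolev
inequality $\|f\|_{L^4}\lesssim\||\nabla|^{1/2}f\|_{L^{12/5}}$. Next,
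\eqref{eq:disp} with $p=4/3$ gives
\[
\|DF(t)\|_{L^4}\lesssim\int_0^t(t-s)^{-3/4}\|F(s)\|_{L^{4/3}}\,ds.
\]
Convolution with $|t|^{-3/4}$ maps $L^{8/3}(\R)$ to $L^8(\R)$ by the
Hardy--Littlewood--Sobolev inequality \cite[Chapter~V]{Stein70}, which proves
\eqref{eq:hls}. Finally, the $L^1\to L^\infty$ norm of $P_{\le N}S(t)$ is
$O(N^3)$, because its symbol has $L^1$ norm $O(N^3)$. It is also
$O(|t|^{-3/2})$, by \eqref{eq:disp} with $p=1$. Now \eqref{eq:low} follows from
$\int_0^\infty\min\{N^3,t^{-3/2}\}\,dt=3N$.
\end{proof}

\subsubsection*{Duhamel's formula}
Every distributional solution $u\in C([0,T];\dot H^{1/2})$ of \eqref{nls}
satisfies
\begin{equation}\label{eq:duhamel}
u(t)=S(t)u(0)-i\mu D(|u|^2u)(t).
\end{equation}
Indeed, $\Delta u$ and $|u|^2u$ are continuous with values in $H^{-2}$, so the
equation shows that $u-u(0)\in C^1([0,T];H^{-2})$. For a Schwartz function
$\psi$, the bilinear pairing $\langle u(s),S(t-s)\psi\rangle$ then has
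$s$-derivative $-i\mu\langle|u|^2u(s),S(t-s)\psi\rangle$. Integrating over
$[0,t]$ gives \eqref{eq:duhamel}.

\section{Space-time integrability of distributional solutions}
\label{sec:apriori}
The next lemma turns a splitting of the forcing term into a bound for a
truncation of its Duhamel integral.

\begin{lemma}\label{lem:step}
There is an absolute constant $C_0>0$ with the following property. Let
$w=DF\in C([0,T];\dot H^{1/2})$, and suppose that $|F|\le(h_1+h_2)^3$ with
nonnegative $h_1\in L^\infty_tL^3_x$ and $h_2\in L^8_tL^4_x$. Then
\[
\big\|(|w|-\lambda\,Qw)_+\big\|_{L^8_tL^4_x}\le C_0\|h_2\|_{L^8_tL^4_x}^3
\qquad\text{whenever}\quad\lambda\ge C_0\|h_1\|_{L^\infty_tL^3_x}.
\]
\end{lemma}

\begin{proof}
Let $F_1=F\mathbf 1_{\{h_1\ge h_2\}}$ and $F_2=F-F_1$. Then $w=DF_1+DF_2$ and
$|F_j|\le8h_j^3$. By \eqref{eq:low} and \eqref{eq:hls},
\[
\|P_{\le N}DF_1(t)\|_{L^\infty_x}\lesssim N\|h_1\|_{L^\infty_tL^3_x}^3,
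\qquad
\|DF_2\|_{L^8_tL^4_x}\lesssim\|h_2\|_{L^8_tL^4_x}^3.
\]
For almost every $t$ we may thus apply Lemma~\ref{lem:pointwise} to $w(t)$,
and we obtain
\[
|w|\le C\|h_1\|_{L^\infty_tL^3_x}\,Qw+M(DF_2)
\]
with an absolute constant $C$. If $C_0\ge C$, it follows that
$(|w|-\lambda Qw)_+\le M(DF_2)$. The second bound in \eqref{eq:QM} completes
the proof.
\end{proof}

\begin{proposition}\label{prop:apriori}
Let $u\in C([0,T_0];\dot H^{1/2}(\R^3))$ be a distributional solution of
\eqref{nls}, where $T_0>0$. Then $u\in L^8_tL^4_x([0,T])$ for some
$T\in(0,T_0]$.
\end{proposition}

\begin{proof}
Put $z(t)=S(t)u(0)$ and $w=u-z$. Then $w$ is continuous in $\dot H^{1/2}$ and
$w(0)=0$. By \eqref{eq:duhamel}, $w=DF$ with $|F|=|u|^3$. Let
$\eta=(8C_0)^{-1/2}$. By \eqref{eq:QM} and \eqref{eq:free}, we can fix $T>0$
so small that, on $[0,T]$,
\begin{equation}\label{eq:small}
C_0\|Qw\|_{L^\infty_tL^3_x}\le\tfrac12,\qquad\|z\|_{L^8_tL^4_x}\le\eta.
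\end{equation}
For $\lambda\ge0$ define
\[
R_\lambda=(|w|-\lambda\,Qw)_+,\qquad
\Phi(\lambda)=\|R_\lambda\|_{L^8_tL^4_x}\in[0,\infty].
\]

Lemma~\ref{lem:step} with $h_1=|u|$ and $h_2=0$ shows that $\Phi(\lambda_0)=0$
for $\lambda_0=C_0\|u\|_{L^\infty_tL^3_x}<\infty$.

Now suppose that $\Phi(\lambda)\le\eta$. Since
$|u|\le\lambda Qw+R_\lambda+|z|$, we may apply Lemma~\ref{lem:step} with
\[
h_1=\lambda\,Qw,\qquad h_2=R_\lambda+|z|.
\]
By \eqref{eq:small} we have $C_0\|h_1\|_{L^\infty_tL^3_x}\le\lambda/2$ and
$\|h_2\|_{L^8_tL^4_x}\le2\eta$. Hence
\[
\Phi(\lambda/2)\le C_0(2\eta)^3=\eta.
\]

By induction, $\Phi(2^{-n}\lambda_0)\le\eta$ for all $n\ge0$. As $Qw$ is
finite almost everywhere, $R_{2^{-n}\lambda_0}$ increases to $|w|$ almost
everywhere. Monotone convergence gives $\|w\|_{L^8_tL^4_x}\le\eta$, and so
$\|u\|_{L^8_tL^4_x}\le2\eta$.
\end{proof}

\section{Proof of Theorem \ref{thm:main}}\label{sec:proof}

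\begin{proof}[Proof of Theorem \ref{thm:main}]
The set of times in $J$ at which $u$ and $v$ agree is nonempty and, by
continuity, closed in $J$. As $J$ is connected, it suffices to show that this
set is open in $J$. The equation is invariant under time translations and
under $u(t)\mapsto\overline{u(-t)}$. We may therefore assume that $u(0)=v(0)$
and $[0,T_0]\subset J$ with $T_0>0$, and we must show that $u=v$ on $[0,T]$
for some $T>0$.

By Proposition~\ref{prop:apriori}, both $u$ and $v$ belong to
$L^8_tL^4_x([0,T])$ for small $T$. From \eqref{eq:duhamel}, \eqref{eq:hls} and
H\"older's inequality we get, on $[0,T]$,
\[
\|u-v\|_{L^8_tL^4_x}
\lesssim\big\||u|^2u-|v|^2v\big\|_{L^{8/3}_tL^{4/3}_x}
\lesssim\big(\|u\|_{L^8_tL^4_x}^2+\|v\|_{L^8_tL^4_x}^2\big)
\|u-v\|_{L^8_tL^4_x}.
\]
All these norms are finite, and the factor in parentheses tends to $0$ with
$T$. For small $T$ this forces $u=v$ almost everywhere, and hence, by
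continuity, $u(t)=v(t)$ for every $t\in[0,T]$.
\end{proof}

\begin{remark}
The algebraic form of the nonlinearity played no role. Up to the values of the
constants, the same proof applies to $(i\pt_t+\Delta)u=\mathcal N(u)$ for any
$\mathcal N:\C\to\C$ with $\mathcal N(0)=0$ and
$|\mathcal N(a)-\mathcal N(b)|\le C(|a|^2+|b|^2)|a-b|$.
\end{remark}

\section{AI disclosure}
The argument and the text of this paper were produced by an AI system. They
have not been refereed.

\end{document}
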